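\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Metric pair correlations depend on the shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(a_n)_n$ be a strictly increasing sequence of positive integers. The pair correlations of $(a_n\alpha)_n$ mod 1 at a shift $\gamma$ count the differences $(a_m-a_n)\alpha$, $m,n\le N$, lying within $s/N$ of $\gamma$. Their metric theory was initiated by Ram\'irez, and the usual criteria in terms of additive energy cannot tell one shift from another. We show that the shift nevertheless matters. We construct a sequence which is metric Poissonian at every non-Liouville irrational shift, but at no rational one. In particular, the doubly metric property does not imply the classical one. For sequences of almost minimal additive energy we give a necessary and sufficient condition for the Poissonian limit to hold, for almost all $\alpha$, uniformly over all shifts. Polynomial sequences of degree at least two satisfy this condition.
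\end{abstract}

\section{Introduction}

Let $(a_n)_n$ be a strictly increasing sequence of positive integers, and let $\alpha,\gamma\in\T=\mathbb R/\Z$. The pair correlation function of $(a_n\alpha)_n$ at the shift $\gamma$ is
\[
R(\gamma,s,N,\alpha)=\frac1N\,\#\Bigl\{1\le m\ne n\le N:\ \|(a_m-a_n)\alpha-\gamma\|\le \frac sN\Bigr\},
\]
where $\|x\|$ is the distance from $x$ to $\Z$. For independent uniform random points the corresponding quantity tends to $2s$, whatever $\gamma$ is. We therefore call $(a_n)_n$ \emph{metric Poissonian at $\gamma$} if almost every $\alpha$ satisfies
\begin{equation}\label{poisson}
R(\gamma,s,N,\alpha)\to 2s\qquad\text{for all } s>0 .
\end{equation}
We call it \emph{doubly metric Poissonian} if \eqref{poisson} holds for almost every pair $(\alpha,\gamma)$.

The classical case is $\gamma=0$. It originates in the work of Berry and Tabor \cite{BT} on quantum spectra, and Rudnick and Sarnak \cite{RS} proved that $(n^d)_n$ is metric Poissonian at $0$ for every $d\ge2$. For a general sequence write $A_N=\{a_1,\dots,a_N\}$ and
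\[
r_N(d)=\#\{1\le m\ne n\le N:\ a_m-a_n=d\},\qquad E(A_N)=N^2+\sum_d r_N(d)^2 .
\]
The number $E(A_N)$ is the additive energy of $A_N$. The results closest to ours are the following.
\begin{itemize}
\item A sequence is metric Poissonian at $0$ if $E(A_N)\ll N^{3-\varepsilon}$ for some $\varepsilon>0$ \cite{ALL}, and even if $E(A_N)\ll N^3/(\log N)^C$ for a large constant $C$ \cite{BW}.
\item The bound $E(A_N)=o(N^3)$ is not enough. Examples were given by Bourgain in the appendix of \cite{ALL}, by Walker \cite{Walker}, and by Lachmann and Technau \cite{LT}.
\item Ram\'irez \cite{Ram} introduced shifts and the doubly metric property, and carried much of the homogeneous theory over to that setting.
\item For arbitrary sequences in $\T$, Poissonian pair correlations at a non-zero shift need not imply equidistribution, in contrast to the case $\gamma=0$. This is due to Hauke and Zafeiropoulos \cite{HZ}.
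\end{itemize}

The sufficient conditions above come from variance estimates, in which $\gamma$ only changes the arguments of some Fourier coefficients. This leaves two basic questions which, to our knowledge, have remained open.
\begin{quote}
Does the metric Poissonian property depend on the shift at all? And for a sequence such as $(n^2)_n$, which has the property at every shift, is there a single null set of $\alpha$ which serves for all shifts?
\end{quote}
We answer both questions in the affirmative.

\begin{thm}\label{thm1}
Let $\Gamma\subset\T$ be a countable union of compact sets of irrationals. There exist a strictly increasing sequence $(a_n)_n$ of positive integers, and a $G_\delta$ set $G\subset \T$ containing all rationals, with the following properties.
\begin{enumerate}
\item[(i)] The sequence is metric Poissonian at every $\gamma\in\Gamma$.
\item[(ii)] For almost all $\alpha$ we have $\limsup_{N\to\infty}R(\gamma,1,N,\alpha)=\infty$ for every $\gamma\in G$.
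\end{enumerate}
\end{thm}

The set $\Gamma$ may contain any prescribed irrational number. It may also contain all non-Liouville irrationals, which form the union over $t\geq 1$ of the compact sets $\{\gamma:\|q\gamma\|\ge t^{-1}q^{-t}\text{ for all }q\geq 1\}$. By Fubini's theorem we then obtain a sequence which is doubly metric Poissonian, although its classical pair correlations fail to be Poissonian for almost every $\alpha$. Since $G$ is uncountable, two irrational shifts can also behave differently.

\begin{thm}\label{thm2}
Assume that $E(A_N)\ll_\varepsilon N^{2+\varepsilon}$ for every $\varepsilon>0$. If $\max_d r_N(d)=o(N)$, then almost every $\alpha$ satisfies
\begin{equation}\label{uniform}
\sup_{\gamma\in\T}\bigl|R(\gamma,s,N,\alpha)-2s\bigr|\to0\qquad\text{for all }s>0 .
\end{equation}
If $\max_d r_N(d)\neq o(N)$, then no $\alpha$ satisfies \eqref{uniform}.
\end{thm}

If $a_n$ is an integer polynomial in $n$ of degree at least two, then $a_m-a_n=d$ forces $m-n$ to divide $d$, and each value of $m-n$ leaves boundedly many solutions. Thus $r_N(d)\ll_\varepsilon N^\varepsilon$, and Theorem~\ref{thm2} extends the theorem of Rudnick and Sarnak to all shifts at once, including shifts which depend on $\alpha$ and $N$. A variance estimate cannot give this. It bounds the measure of the bad $\alpha$ for one shift by about $1/N$, and there are about $N$ essentially different shifts.

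Some questions remain. We do not know whether a sequence which is metric Poissonian at $0$ must be so at every shift, or whether two non-Liouville irrational shifts can be told apart. We also do not know whether Theorem~\ref{thm2} holds under the weaker assumption $E(A_N)\ll N^{3-\varepsilon}$.

\section{Preliminaries}

\paragraph*{Notation.} We write $\lambda$ for Lebesgue measure on $\T$, $\varphi$ for Euler's function, and $e(x)=e^{2\pi i x}$. The symbol $\mathbb E$ denotes an average over a finite set. We often use that $\alpha\mapsto m\alpha$ preserves $\lambda$ for every integer $m\ne0$.

\subsection{Construction of the sequence}\label{sec:constr}

The sequence of Theorem~\ref{thm1} consists of arithmetic progressions, which we call blocks, separated by long lacunary stretches. Sequences of this type were introduced by Bourgain \cite{ALL}, and developed in \cite{ALT,LT}.

Write $\Gamma=\bigcup_t\Gamma_t$ with compact sets $\Gamma_1\subset\Gamma_2\subset\cdots$ of irrationals. For $t\ge1$ put
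\[
b_t=t!,\qquad k_t=10\,t^5b_t,\qquad J_t=128\,t^3b_t^2k_t^3 .
\]
The blocks are numbered $j=1,2,\dots$. The first $J_1$ of them form stage $1$, the next $J_2$ form stage $2$, and so on. When discussing block $j$ we write $t=t(j)$ for its stage, and abbreviate $b=b_t$ and $k=k_t$.

Suppose that the sequence has been defined up to the end of block $j-1$, and has $N_{j-1}$ terms so far, where $N_0=0$. Choose an integer $L_j$, and put
\[
N_j=kL_j,\qquad U_j=\frac{L_j}{8tk}.
\]
We take $L_j$ so large that $N_j>2N_{j-1}$, that
\begin{equation}\label{phi}
\sum_{u\le U_j/b}\varphi(u)\ge \frac{U_j^2}{4b^2},
\end{equation}
and that
\begin{equation}\label{equi}
\#\Bigl\{1\le u\le \frac{2tL_j}{k}:\ \|u\gamma\|\le\frac{8t^2}{k^2}\Bigr\}\le \frac{48\,t^3L_j}{k^3}\qquad\text{for all }\gamma\in\Gamma_t .
\end{equation}
Condition \eqref{phi} can be met because $3/\pi^2>1/4$. The left side of \eqref{equi} is asymptotic to $32t^3L_j/k^3$ as $L_j\to\infty$. By the Erd\H os--Tur\'an inequality this holds uniformly on $\Gamma_t$, since $\min_{\gamma\in\Gamma_t}\|h\gamma\|>0$ for each $h\ge1$.

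Let $B_j$ be the set of $\beta\in\T$ such that
\begin{equation}\label{Bj}
\Bigl\|\beta-\frac vu\Bigr\|\le\frac1{L_jN_j}\quad\text{for some } u,v \text{ with } 1\leq u\le U_j,\ \ b\mid u,\ \ \gcd(u,v)=1 .
\end{equation}
We now append terms by the rule $a_{n+1}=2a_n+1$, starting from $a_1=1$ if $j=1$, until there are $N_j-L_j$ terms. Let $X$ be the last of them. Block $j$ consists of the next $L_j$ terms, which are
\[
m_j,\ 2m_j,\ \dots,\ L_jm_j .
\]
The step $m_j>2X$ is chosen as follows. Let $Y_j$ be the set of $\alpha$ such that $m_i\alpha\notin B_i$ for all earlier blocks $i$ of the same stage. As $m\to\infty$, the measure of $\{\alpha\in Y_j:m\alpha\in B_j\}$ tends to $\lambda(Y_j)\lambda(B_j)$. So we may require that
\begin{equation}\label{mixing}
\lambda\{\alpha\in Y_j:\ m_j\alpha\in B_j\}\ge\tfrac12\lambda(Y_j)\lambda(B_j).
\end{equation}
This completes the construction.

\subsection{The heuristic behind the proofs}

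Consider a block of length $N/k$ and step $m$. It affects $R$ noticeably only if about $k$ multiples of $m\alpha$ fall within $1/N$ of $\gamma$. For this to happen, $m\alpha$ has to be very close to a fraction with denominator $u\ll N/k^2$, an event of measure about $k^{-3}$. The multiples of $m\alpha$ then cluster around the multiples of $1/u$. If $\gamma$ is rational, one of these clusters sits at $\gamma$ for a positive proportion of all $u$. If $\gamma$ is irrational, we need $\|u\gamma\|\ll k^{-2}$, and the measure drops to $k^{-5}$. Our parameters make the sum of the first measures diverge, and the sum of the second converge.

For Theorem~\ref{thm2} we have to bound sums $\sum_h F(h\alpha)e(h\gamma)$, where $F$ is a trigonometric polynomial and $\gamma=\gamma(\alpha)$ is arbitrary. Writing $h=pm$ with $p$ prime shows that a bad shift for $\alpha$ gives a bad shift for many of the points $p\alpha$. We reverse this relation repeatedly, and obtain bad shifts for longer and longer sums. Once the sum is much longer than the number of frequencies of $F$, a bad shift can only come from one large coefficient of $F$. This way of combining phases is due to Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT} and to Walsh \cite{Walsh}, who used it for multiplicative functions in short intervals.

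\subsection{A variance bound, and organisation of the paper}

We use the following consequence of the bounds for GCD matrices in \cite{ABS}. For distinct non-zero integers $n_1,\dots,n_K$ and complex numbers $x_1,\dots,x_K$,
\begin{equation}\label{gcd}
\sum_{i,j\le K}|x_ix_j|\frac{\gcd(n_i,n_j)}{\sqrt{|n_in_j|}}\ll_\varepsilon K^\varepsilon\sum_{i\le K}|x_i|^2 .
\end{equation}
The next lemma is the variance computation of \cite{ALL}.

\begin{lem}\label{lem:var}
Let $F(x)=\sum_{d\ne0}f(d)e(dx)$ have at most $N^2$ terms, and let $|c_h|\le\min(1/N,1/|h|)$ for $h\ne0$. Then
\[
\int_\T\Bigl|\sum_{h\ne0}c_hF(h\alpha)\Bigr|^2d\alpha\ll_\varepsilon N^{-1+\varepsilon}\sum_d|f(d)|^2 .
\]
\end{lem}

\begin{proof}
The integral is at most $\sum_{d,d'}|f(d)f(d')|\sum_{hd=h'd'}|c_hc_{h'}|$. With $D=\gcd(d,d')$, the solutions of $hd=h'd'$ are $h=wd'/D$, $h'=wd/D$ with $w\ne0$. For $n\neq 0$ we have
\[
\sum_{w\ne0}|c_{wn}|^2\le2\int_0^\infty\min\Bigl(\frac1N,\frac1{x|n|}\Bigr)^2dx=\frac4{N|n|}.
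\]
By Cauchy--Schwarz the inner sum is at most $4D/(N\sqrt{|dd'|})$. Now apply \eqref{gcd}.
\end{proof}

Let $\cN=\{\lfloor\exp\sqrt n\rfloor:n\ge1\}$. Then $\sum_{N\in\cN}N^{-c}<\infty$ for every $c>0$, and the ratio of consecutive elements of $\cN$ tends to $1$. Fix $s'<s<s''$. If $N$ is large and lies between the consecutive elements $N'$ and $N''$ of $\cN$, then
\begin{equation}\label{sandwich}
N'R(\gamma,s',N',\alpha)\le NR(\gamma,s,N,\alpha)\le N''R(\gamma,s'',N'',\alpha)
\end{equation}
for all $\alpha$ and $\gamma$. It therefore suffices to prove \eqref{poisson} and \eqref{uniform} for rational $s$ and along $N\in\cN$.

Section~\ref{sec:blocks} deals with the blocks of our sequence. Section~\ref{sec:uniform} contains the exponential sum estimates which are uniform in the shift, and does not depend on the construction. Both theorems are deduced in Section~\ref{sec:proofs}.

\section{Analysing the contribution of the blocks}\label{sec:blocks}

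In this section $(a_n)_n$ is the sequence of Section~\ref{sec:constr}. We call a pair of distinct terms \emph{inner} if both lie in the same block, and \emph{outer} otherwise. Accordingly we write $R=R_{\rm in}+R_{\rm out}$. As in \cite{ALT}, where $\gamma=0$, we control the inner pairs of a block through a single rational approximation. The additional point in the following lemma is the condition on $\|u\gamma\|$.

\begin{lem}\label{lem:line}
Let $L,w$ be positive integers and let $0<\rho<1/(4L)$. Suppose that more than $w$ integers $q$ with $|q|\le L$ satisfy $\|q\beta-\gamma\|\le\rho$. Then there is an integer $u$ such that
\[
1\le u\le\frac{2L}w,\qquad\|u\beta\|\le\frac{2\rho}w,\qquad\|u\gamma\|\le\frac{4L\rho}w .
\]
\end{lem}

\begin{proof}
Regard $\beta$ and $\gamma$ as real numbers. Let $q_0<\dots<q_w$ be solutions, and write $q_i\beta-\gamma=v_i+\xi_i$ with $v_i\in\Z$ and $|\xi_i|\le\rho$. The lattice points $(q_i,v_i)$ lie in a parallelogram of area $4L\rho<1$. Any three of them span a triangle of area less than $1/2$, so they are all collinear.

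Let $(u,v)$ be the primitive direction of their line, with $u>0$. Then $(q_w-q_0,v_w-v_0)$ is at least $w$ times $(u,v)$. Hence $u\le2L/w$ and $|u\beta-v|\le2\rho/w$. Finally
\[
u\gamma\equiv q_0(u\beta-v)-u\xi_0\pmod 1,
\]
and both terms on the right have absolute value at most $2L\rho/w$.
\end{proof}

\begin{lem}\label{lem:irr}
Let $\gamma\in\Gamma$. For almost all $\alpha$ we have $R_{\rm in}(\gamma,s,N,\alpha)\to0$ for all $s>0$.
\end{lem}

\begin{proof}
Call block $j$ \emph{bad} for $\alpha$ if more than $k/t$ integers $|q|\le L_j$ satisfy $\|qm_j\alpha-\gamma\|\le2t/N_j$. We apply Lemma~\ref{lem:line} with $w=k/t$ and $\rho=2t/N_j$, which is allowed since $L_j\rho=2t/k\le1/5$. If the block is bad, then one of the integers $u$ counted in \eqref{equi} satisfies $\|um_j\alpha\|\le4t^2/(k^2L_j)$. Once $t$ is so large that $\gamma\in\Gamma_t$, the block is therefore bad on a set of measure at most
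\[
\frac{48t^3L_j}{k^3}\cdot\frac{8t^2}{k^2L_j}=\frac{384\,t^5}{k^5}.
\]
The sum of these bounds over the $J_t$ blocks of stage $t$ is less than $500/t^2$. By the Borel--Cantelli lemma, almost every $\alpha$ has only finitely many bad blocks.

Fix such an $\alpha$, and fix $s$. Block $j$ meets $A_N$ only if $N>N_j-L_j\ge N_j/2$. If in addition $t\ge s$, then $s/N\le2t/N_j$. Each difference $qm_j$ occurs at most $L_j$ times within the block. So, unless it is bad, the block contributes at most $L_jk/(tN)=N_j/(tN)$ to $R_{\rm in}$. The finitely many blocks which are bad or have $t<s$ contribute $O_{\alpha,s}(1/N)$. Thus
\[
R_{\rm in}(\gamma,s,N,\alpha)\le\sum_{j:\,N_j<2N}\frac{N_j}{t(j)N}+o(1).
\]
This tends to zero, because $N_j>2N_{j-1}$ and $t(j)\to\infty$.
\end{proof}

\begin{lem}\label{lem:rat}
We have $\lambda(B_j)\ge t/J_t$. If $m_j\alpha\in B_j$, and if $\|\gamma-a/b\|<1/(2N_j)$ for some integer $a$, then $R(\gamma,1,N_j,\alpha)\ge2t$.
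\end{lem}

\begin{proof}
The centres of the arcs in \eqref{Bj} are at least $U_j^{-2}>2/(L_jN_j)$ apart, so the arcs are disjoint. Using $\varphi(bu)\ge\varphi(u)$ and \eqref{phi}, we get
\[
\lambda(B_j)\ge\frac2{kL_j^2}\cdot\frac{U_j^2}{4b^2}=\frac1{128\,t^2b^2k^3}=\frac t{J_t}.
\]
Now let $v/u$ be as in \eqref{Bj} for $\beta=m_j\alpha$. Since $b\mid u$ and $\gcd(u,v)=1$, the integers $q$ with $qv/u\equiv a/b \pmod 1$ form a residue class modulo $u$. At least $\lfloor L_j/(2u)\rfloor\ge4tk$ of them lie in $[1,L_j/2]$. Each of these satisfies $\|qm_j\alpha-\gamma\|\le1/N_j$, and the difference $qm_j$ occurs at least $L_j/2$ times within the block. Hence $R(\gamma,1,N_j,\alpha)\ge4tk\cdot L_j/(2N_j)=2t$.
\end{proof}

\section{Analysing all shifts at once}\label{sec:uniform}

\subsection{Long averages}

We begin with sums which are very long compared with the number of frequencies involved.

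\begin{lem}\label{lem:long}
Let $H,\Lambda,V\ge1$ and $0<\theta<1$. Let $\mu$ be a function on the integers in $[1,H]$ with $\sum|\mu(h)|\le1$ and $\sum|\mu(h)|^2\le\Lambda/H$. Let
\[
\Psi(\alpha,\gamma)=\sum_{(u,v)\in\Z^2}\psi(u,v)e(u\alpha+v\gamma)
\]
have at most $K$ terms, all with $|v|\le V$. Then, outside a set of $\alpha$ of measure $O(K^2V\Lambda^2\theta^{-4}/H)$,
\[
\sup_\gamma\Bigl|\sum_h\mu(h)\Psi(h\alpha,h\gamma)\Bigr|\le\max_{\tau\in\mathbb Q}\sum_{u=\tau v}|\psi(u,v)|+\theta\sum_{u,v}|\psi(u,v)| .
\]
\end{lem}

\begin{proof}
Put $S(x)=\sum_h\mu(h)e(hx)$ and $\mathfrak M=\{x:|S(x)|>\theta\}$. The large sieve inequality \cite{Mont} gives $\sum_i|S(x_i)|^2\le2H\sum|\mu(h)|^2$ for any $1/H$-separated points $x_i$. Taking a maximal separated subset of $\mathfrak M$, we see that $\mathfrak M$ is covered by at most $2\Lambda\theta^{-2}$ arcs of radius $1/H$.

Discard all $\alpha$ for which $u\alpha\in\mathfrak M$ for some frequency $(u,0)$ of $\Psi$ with $u\ne0$. Discard also all $\alpha$ for which
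\[
(uv'-u'v)\alpha\in\{v'x-vx':x,x'\in\mathfrak M\}
\]
for two frequencies $(u,v),(u',v')$ with $uv'\ne u'v$. The set on the right is covered by $4\Lambda^2\theta^{-4}$ arcs of radius $2V/H$. So the discarded set has measure $O(K^2V\Lambda^2\theta^{-4}/H)$.

Take any remaining $\alpha$ and any $\gamma$. The frequencies with $u\alpha+v\gamma\in\mathfrak M$ are pairwise proportional, and none of them is of the form $(u,0)$ with $u\neq 0$. Hence they lie on one line $u=\tau v$. The sum to be estimated equals $\sum\psi(u,v)S(u\alpha+v\gamma)$, and we use $|S|\le1$ on this line and $|S|\le\theta$ elsewhere.
\end{proof}

\subsection{Lifting a family of shifts}

Let $P$ be large, and let $\cP$ be the set of primes in $(P,2P]$. A \emph{family} is a pair $(X,\gamma)$ consisting of a measurable set $X\subset\T$ and a measurable function $\gamma:X\to\T$. We say that $(X',\gamma')$ is a \emph{$(\delta,\sigma)$-lift} of $(X,\gamma)$ if $\lambda(X')\ge\delta$, and if for every $\alpha\in X'$ at least $\delta\,\#\cP$ primes $p\in\cP$ satisfy
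\begin{equation}\label{lift}
p\alpha\in X\qquad\text{and}\qquad\|p\gamma'(\alpha)-\gamma(p\alpha)\|\le\sigma .
\end{equation}
The next lemma, which adapts arguments of \cite{MRT,Walsh}, shows that a lift can be lifted again with better precision.

\begin{lem}\label{lem:lift}
Let $P$ be sufficiently large, let $\delta\ge P^{-1/20}$ and let $\sigma\le P^{-3}$. If $(X',\gamma')$ is a $(\delta,\sigma)$-lift of some family, then $(X',\gamma')$ has a $(\delta^{16}/512,\,4\sigma/P)$-lift.
\end{lem}

\begin{proof}
Let $(X,\gamma)$ be the given family, and put $n=\#\cP$. Since $n\gg P/\log P$, we may assume that $n\ge1024\,\delta^{-16}$. Let $Z_p$ be the set of $\alpha\in X'$ satisfying \eqref{lift}, and put
\[
w_p(\beta)=\frac1p\,\#\{\alpha\in Z_p:p\alpha=\beta\}.
\]
Then $\mathbb E_p\int w_p=\mathbb E_p\lambda(Z_p)\ge\delta^2$, and Cauchy--Schwarz gives $\mathbb E_{p,q}\int w_pw_q\ge\delta^4$. The terms with $p=q$ contribute at most $1/n\le\delta^4/2$. For $p\ne q$, the map $z\mapsto(qz,pz)$ is a bijection from $\{z:pqz=\beta\}$ onto $\{\alpha:p\alpha=\beta\}\times\{\alpha':q\alpha'=\beta\}$. Therefore
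\[
\int w_pw_q=\lambda\{z:\ qz\in Z_p,\ pz\in Z_q\}.
\]
For each $z\in\T$ form a graph on $\cP$ by joining $p\ne q$ whenever $qz\in Z_p$ and $pz\in Z_q$. Let $X''$ be the set of $z$ for which at least $\delta^4n^2/4$ ordered pairs are joined. The estimates above show that $\lambda(X'')\ge\delta^4/4$.

Fix $z\in X''$. If $p$ is not an isolated vertex, then $pz\in X'$, and we let $y_p\in[0,1)$ represent $\gamma'(pz)$. If $p$ and $q$ are joined, then $qy_p$ and $py_q$ are both within $\sigma$ of $\gamma(pqz)$, so that $\|qy_p-py_q\|\le2\sigma$. As $p$ and $q$ are coprime, there are integers $a,a'$ with $|q(y_p+a)-p(y_q+a')|\le2\sigma$. We fix such integers for each edge, and put $\zeta(p,q)=(y_p+a)/p$ and $\zeta(q,p)=(y_q+a')/q$. Then
\begin{equation}\label{zeta}
p\,\zeta(p,q)\equiv y_p\pmod1,\qquad|\zeta(p,q)-\zeta(q,p)|\le2\sigma/P^2 .
\end{equation}

Let $p_1,p_2,p_3,p_4$ be a cycle of four distinct vertices, with indices read modulo $4$. We have
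\[
\sum_{i=1}^4\bigl(\zeta(p_i,p_{i+1})-\zeta(p_i,p_{i-1})\bigr)=\sum_{i=1}^4\bigl(\zeta(p_i,p_{i+1})-\zeta(p_{i+1},p_i)\bigr).
\]
By \eqref{zeta}, the $i$-th term on the left is $n_i/p_i$ for some integer $n_i$, and the right side has absolute value at most $8\sigma/P^2<(2P)^{-4}$. Hence $\sum n_i/p_i=0$. Since the primes are distinct, this forces $p_i\mid n_i$ for every $i$. In particular $\zeta(p_2,p_1)\equiv\zeta(p_2,p_3)\pmod1$, and \eqref{zeta} gives
\begin{equation}\label{cycle}
\|p_3\,\zeta(p_2,p_1)-y_{p_3}\|\le4\sigma/P .
\end{equation}

By two applications of Cauchy--Schwarz, the graph has at least $(\delta^4/4)^4n^4$ closed walks of length four. At most $2n^3$ of them repeat a vertex, so at least $\delta^{16}n^4/512$ do not. Thus there is a pair $(p_1,p_2)$ for which \eqref{cycle} holds for at least $\delta^{16}n/512$ primes $p_3$. We put $\gamma''(z)=\zeta(p_2,p_1)$ mod 1. This value is one of the finitely many numbers $(y_p+a)/p$ with $0\le a<p$, so it can be chosen measurably in $z$. The family $(X'',\gamma'')$ is the required lift.
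\end{proof}

\subsection{A bilinear estimate}

\begin{lem}\label{lem:bil}
For every $0<\kappa<1/10$ there is $c>0$ such that the following holds for all large $N$. Let $F(x)=\sum_df(d)e(dx)$ have at most $N^2$ terms, and assume that
\[
\sum_d|f(d)|^2\le N^c,\qquad\max_d|f(d)|\le N^{-1/25}.
\]
Let $N^\kappa\le P\le N^{1/10}$, let $M$ be an integer with $N^{1/2}\le M\le N$, and put
\[
\Phi(\alpha,\gamma)=\frac1M\sum_{m=1}^MF(m\alpha)e(m\gamma).
\]
Then $\sup_\gamma\mathbb E_{p\in\cP}|\Phi(p\alpha,p\gamma)|\le N^{-c}$ outside a set of $\alpha$ of measure at most $N^{-c}$.
\end{lem}

\begin{proof}
Put $\ell=\lceil40/\kappa\rceil$, $c=\kappa/(1000\,\ell\,17^\ell)$ and $\eta=N^{-c}$. Suppose that the conclusion fails. Then on a set of measure greater than $\eta$ there is a function $\gamma_1$ with $\mathbb E_p|\Phi(p\alpha,p\gamma_1(\alpha))|>\eta$. By continuity we may take $\gamma_1$ to be rational-valued and measurable. We derive a contradiction in three steps.

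\medskip\noindent
(i) \emph{The first lift.} Let $W(\beta)=\frac1M\sum_{m\le M}|F(m\beta)|^2$, so that $\int W\le\eta^{-1}$ and $|\Phi(\beta,\gamma)|\le W(\beta)^{1/2}$. Call $\beta$ \emph{tame} if $W(\beta)\le\eta^{-8}$. For tame $\beta$ we have
\begin{equation}\label{lip}
|\Phi(\beta,\gamma)|\le\eta^{-4},\qquad|\Phi(\beta,\gamma)-\Phi(\beta,\gamma')|\le2\pi M\eta^{-4}\|\gamma-\gamma'\| .
\end{equation}
The integral of $W^{1/2}$ over the points which are not tame is at most $\eta^3$. By Markov's inequality, outside a set of $\alpha$ of measure $4\eta^2$, the primes for which $p\alpha$ is not tame contribute at most $\eta/4$ to $\mathbb E_p|\Phi(p\alpha,p\gamma_1(\alpha))|$. Hence there is a set of $\alpha$ of measure at least $\eta/2$ on which, for a proportion at least $\eta^5/4$ of $p\in\cP$, the point $p\alpha$ is tame and $|\Phi(p\alpha,p\gamma_1(\alpha))|\ge\eta/2$.

Let $Q=\lceil M\eta^{-6}\rceil$. For tame $\beta$, list in increasing order the fractions $a/Q\in[0,1)$ with $|\Phi(\beta,a/Q)|\ge\eta/3$. By Parseval's identity,
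\[
\sum_{a\bmod Q}|\Phi(\beta,a/Q)|^2=\frac{Q}{M}W(\beta)\le2\eta^{-14},
\]
so the list has at most $18\eta^{-16}$ entries. For each pair $(\alpha,p)$ found above, \eqref{lip} shows that $p\gamma_1(\alpha)$ is within $1/Q$ of an entry in the list of $p\alpha$. For some $i$, this is the $i$-th entry for a set of pairs of density at least $\eta^{22}/144$ in $\T\times\cP$.

Let $X_0$ be the set of tame $\beta$ whose list has at least $i$ entries, and let $\gamma_0(\beta)$ be the $i$-th entry. Since $\eta^{22}/288\ge\eta^{24}$, there is a set $X_1$ such that $(X_1,\gamma_1)$ is an $(\eta^{24},1/Q)$-lift of $(X_0,\gamma_0)$.

\medskip\noindent
(ii) \emph{Iteration.} For $1\le j\le\ell$ put
\[
\delta_j=\eta^{24\cdot17^{j-1}},\qquad\sigma_j=(4/P)^{j-1}/Q .
\]
Then $\delta_j\ge N^{-\kappa/(500\ell)}\ge P^{-1/20}$ and $\sigma_j\le N^{-1/2}\le P^{-3}$. Also $\delta_j^{16}/512\ge\delta_j^{17}$ for large $N$. Lemma~\ref{lem:lift} therefore yields families $(X_j,\gamma_j)$, $j\le\ell$, each of which is a $(\delta_j,\sigma_j)$-lift of the preceding one.

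Let $\alpha\in X_\ell$. Choose primes $p_\ell,p_{\ell-1},\dots,p_1$ in turn according to \eqref{lift}, and put $h=p_1\cdots p_\ell$. In this way we obtain a proportion at least $\delta_\ell^\ell$ of all tuples in $\cP^\ell$. For each of them $h\alpha\in X_0$, and
\[
\|h\gamma_\ell(\alpha)-\gamma_0(h\alpha)\|\le\sum_{j=1}^\ell(2P)^{j-1}\sigma_j\le\frac{8^\ell}Q .
\]
By \eqref{lip} it follows that $|\Phi(h\alpha,h\gamma_\ell(\alpha))|\ge\eta/3-2\pi8^\ell\eta^2\ge\eta/4$. Let $\mu(h)$ be the proportion of tuples in $\cP^\ell$ with product $h$. We have shown that
\begin{equation}\label{large}
\sup_\gamma\sum_h\mu(h)|\Phi(h\alpha,h\gamma)|^2\ge\frac{\delta_\ell^\ell\eta^2}{16}\ge N^{-1/100}
\end{equation}
on a set of $\alpha$ of measure at least $\delta_\ell\ge N^{-1/100}$.

\medskip\noindent
(iii) \emph{The upper bound.} We apply Lemma~\ref{lem:long} to $\Psi=|\Phi|^2$, with
\[
K=N^6,\quad V=N,\quad\theta=N^{-4},\quad H=(2P)^\ell\ge N^{40}.
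\]
Since $\mu(h)\le\ell!/(\#\cP)^\ell$, we can take $\Lambda\ll_\kappa(\log N)^\ell$. The exceptional set thus has measure less than $1/N$. Moreover $\sum|\psi|\le(\sum|f|)^2\le N^3$, so $\theta\sum|\psi|\le1/N$.

The frequencies of $\Psi$ are $(md-m'd',\,m-m')$. For a rational number $\tau=a/q$ we therefore have
\[
\sum_{u=\tau v}|\psi(u,v)|\le\frac1{M^2}\sum_{d,d'}|f(d)f(d')|\cdot\#\{m,m'\le M:\ mn_d=m'n_{d'}\},
\]
where the integers $n_d=qd-a$ are distinct. If one of $n_d,n_{d'}$ vanishes in a solution, then $d=d'=\tau$. This case contributes at most $\max|f|^2\le N^{-2/25}$. Otherwise there are at most $M\gcd(n_d,n_{d'})/\sqrt{|n_dn_{d'}|}$ pairs $(m,m')$. By \eqref{gcd}, these terms contribute $O_\varepsilon(N^{c+\varepsilon}/M)$, which is at most $N^{-1/3}$.

So the left side of \eqref{large} is at most $2N^{-2/25}$ outside a set of measure $1/N$. This contradicts step (ii).
\end{proof}

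\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm1}}

We first check that distinct outer pairs have distinct differences. Suppose that the terms constructed so far lie in $[1,X]$, and that we append either a block with step $m>2X$ or the single term $m=2X+1$. The new positive outer differences have the form $im-a$, with $i\ge1$ and $1\le a\le X$. Such a number determines $i$ and $a$. It also exceeds $X$, and hence all earlier differences.

The number of inner pairs in $A_N$ is at most $\sum_{N_j<2N}L_j^2=o(N^2)$. So the mean of $R_{\rm out}(\gamma,s,N,\cdot)$ tends to $2s$. Let $F(x)=N^{-1}\sum e(dx)$, summed over the outer differences of $A_N$. Let $c_h$ be the Fourier coefficients of the indicator function of $\{x:\|x-\gamma\|\le s/N\}$, so that $|c_h|\le\min(2s/N,1/|h|)$. Then $R_{\rm out}$ minus its mean equals $\sum_{h\ne0}c_hF(h\alpha)$ in $L^2$. By Lemma~\ref{lem:var}, the variance of $R_{\rm out}$ is $O_{s,\varepsilon}(N^{-1+\varepsilon})$.

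Fix $\gamma$. Chebyshev's inequality and the Borel--Cantelli lemma show that, for almost all $\alpha$, we have $R_{\rm out}\to2s$ along $\cN$ for all rational $s$. Since \eqref{sandwich} holds for $R_{\rm out}$ as well, the convergence extends to all $N$ and all $s$. Together with Lemma~\ref{lem:irr} this proves (i).

For (ii), let $V_t$ be the set of $\gamma$ whose distance from $b_t^{-1}\Z$ is less than $1/(2N_j)$ for every block $j$ of stage $t$. This set is open, and each rational lies in $V_t$ for all large $t$. Thus
\[
G=\bigcap_{T\ge1}\bigcup_{t\ge T}V_t
\]
is a $G_\delta$ set containing the rationals. By \eqref{mixing} and Lemma~\ref{lem:rat}, the set of $\alpha$ with $m_j\alpha\notin B_j$ for all blocks $j$ of stage $t$ has measure at most
\[
\Bigl(1-\frac t{2J_t}\Bigr)^{J_t}\le e^{-t/2}.
\]
So for almost every $\alpha$, every sufficiently late stage contains a block $j$ with $m_j\alpha\in B_j$. If $\gamma\in G$, then $\gamma\in V_t$ for infinitely many of these stages, and for each of them Lemma~\ref{lem:rat} gives $R(\gamma,1,N_j,\alpha)\ge2t$. This proves (ii).\qed

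\subsection{Proof of Theorem \ref{thm2}}

Suppose first that for some $\eta>0$ there are infinitely many $N$ with $r_N(d)\ge\eta N$ for some $d$. For these $N$ we have $R(d\alpha,\eta/4,N,\alpha)\ge\eta$, so \eqref{uniform} fails for $s=\eta/4$ and every $\alpha$.

Now assume that $\max_dr_N(d)=o(N)$. Put $f(d)=r_N(d)/N$ and
\[
F(x)=\sum_df(d)e(dx)=\frac1N\Bigl|\sum_{n\le N}e(a_nx)\Bigr|^2-1 .
\]
Then $\sum f(d)^2\ll_\varepsilon N^\varepsilon$ and $\max f=o(1)$. Since $F\ge-1$, we also have $|F|\le F+2$.

Fix a rational $s>0$ and an integer $\Delta\ge1$. The Beurling--Selberg functions \cite{Vaaler} are continuous functions $g^-\le\mathbf 1_{[-s,s]}\le g^+$ of size $O_{s,\Delta}((1+x^2)^{-1})$, with integrals $2s\pm1/\Delta$, whose Fourier transforms are supported in $[-\Delta,\Delta]$. For $N>2s$, Poisson summation shows that $R(\gamma,s,N,\alpha)$ lies between the values, for $g=g^-$ and $g=g^+$, of
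\[
\Bigl(1-\frac1N\Bigr)\hat g(0)+2\operatorname{Re}T(\alpha,\gamma),\qquad T(\alpha,\gamma)=\frac1N\sum_{1\le h\le\Delta N}\hat g(h/N)F(h\alpha)e(-h\gamma).
\]
In view of \eqref{sandwich}, and since $\Delta$ is arbitrary, it suffices to prove for each such $g$ that
\begin{equation}\label{goal}
\sup_\gamma|T(\alpha,\gamma)|\to0\qquad\text{along }\cN,\text{ for almost all }\alpha .
\end{equation}
From now on implied constants may depend on $g$ and $\Delta$.

We introduce a prime factor into $h$, in the manner of K\'atai \cite{Katai}. Fix $0<\kappa<1/100$, and let $I$ be the largest integer with $2^IN^\kappa\le N^{1/10}$. Let $\omega(h)$ be the number of primes in $(N^\kappa,2^IN^\kappa]$ which divide $h$, and let $\cL$ be the sum of the reciprocals of all primes in this range. By Mertens' theorem $\cL\to\log(1/(10\kappa))$. For $h\le\Delta N$ and large $N$ we have $\omega(h)\le2/\kappa$. The Tur\'an--Kubilius inequality $\sum_{h\le\Delta N}(\omega(h)-\cL)^2\ll N\cL$ gives
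\begin{equation}\label{tk}
\sum_{h\le\Delta N}|1-\omega(h)/\cL|\ll N\cL^{-1/2}.
\end{equation}

Write $F=F_1+F_2$, where $F_1$ contains the terms with $f(d)>N^{-1/25}$. We split $T=T_0+T_1+T_2$ by means of the identity
\[
F(h\alpha)=\Bigl(1-\frac{\omega(h)}\cL\Bigr)F(h\alpha)+\frac{\omega(h)}\cL F_1(h\alpha)+\frac{\omega(h)}\cL F_2(h\alpha).
\]

For $T_0$ we use $|F|\le F+2$ and \eqref{tk}, and obtain
\[
\sup_\gamma|T_0|\ll\cL^{-1/2}+\Bigl|\frac1N\sum_{h\le\Delta N}|1-\omega(h)/\cL|\,F(h\alpha)\Bigr| ,
\]
with an implied constant independent of $\kappa$. By Lemma~\ref{lem:var} the last term has mean square $O_\kappa(N^{-1/2})$. So it tends to zero along $\cN$ for almost all $\alpha$.

For large $N$, the polynomial $F_1$ has at most $N^{2/25}\sum f(d)^2\le N^{1/10}$ terms. We apply Lemma~\ref{lem:long} to $\Psi(\alpha,\gamma)=F_1(\alpha)e(-\gamma)$, taking for $\mu$ a suitable constant multiple of $\hat g(h/N)\omega(h)/(\cL N)$. The parameters are $H=\Delta N$, $\Lambda\ll_\kappa1$, $V=1$, $K=N^{1/10}$ and $\theta=N^{-1/10}$. Each line $u=\tau v$ contains at most one frequency of $\Psi$. Hence
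\[
\sup_\gamma|T_1|\ll_\kappa\max_df(d)=o(1)
\]
outside a set of measure $O_\kappa(N^{-2/5})$.

In $T_2$ we write $h=pm$, and divide the primes into the ranges $(P,2P]$ with $P=2^iN^\kappa$, $0\le i<I$. Because of the support of $\hat g$, in each range we may let $m$ run from $1$ to $M=\lfloor\Delta N/P\rfloor$. For large $N$ we have $N^{1/2}\le M\le N$. Let $\Phi$ be as in Lemma~\ref{lem:bil}, formed with $F_2$. Since $\hat g(y)=\int g(x)e(-xy)\,dx$, the range $(P,2P]$ contributes
\[
\frac M{\cL N}\int_{\mathbb R}g(x)\sum_{p\in\cP}\Phi\bigl(p\alpha,-p(\gamma+x/N)\bigr)\,dx\ll\sup_{\gamma'}\mathbb E_{p\in\cP}|\Phi(p\alpha,p\gamma')| .
\]
For large $N$ the polynomial $F_2$ satisfies the assumptions of Lemma~\ref{lem:bil}. Thus $\sup_\gamma|T_2|\ll N^{-c}\log N$ outside a set of measure $O(N^{-c}\log N)$, where $c=c(\kappa)>0$.

The measures of all exceptional sets are summable over $N\in\cN$. By the Borel--Cantelli lemma, almost every $\alpha$ satisfies
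\[
\limsup_{N\in\cN}\ \sup_\gamma|T(\alpha,\gamma)|\ll\Bigl(\log\frac1{10\kappa}\Bigr)^{-1/2}.
\]
Letting $\kappa\to0$ through a sequence gives \eqref{goal}, and the theorem follows.\qed

\end{document}
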